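\documentclass[leqno,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathbf X}
\newcommand{\spec}{\mathfrak f}
\newcommand{\dto}{\overset{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}

\begin{document}

\title{Fourier analysis of U-statistic dependence measures\\ with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
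\maketitle

\begin{abstract}
A spectral density can be built from any measure of serial dependence that is estimable by a U-statistic. Van Hecke, Volgushev and Dette proved asymptotic normality of the lag-window estimate for Kendall's $\tau$ and Spearman's $\rho$, and left general kernels open. We prove it for measurable kernels of any order. Our condition on the $\beta$-mixing rate and the bandwidth is necessary and sufficient for the result to hold over the whole mixing class. For distance covariance, Hoeffding's $D$ and $\tau^*$ we obtain a normal limit at the rate $\sqrt n$ for every bandwidth $r_n\to\infty$ with $r_n=o(n)$.
\end{abstract}

\section{Introduction}

The spectral density of a stationary time series $\{X_t\}_{t\in\Z}$ summarizes the auto-covariances and shares their weaknesses. It requires moments, it changes under monotone transformations, and it misses dependence that leaves no trace in correlations. One remedy is to work with a family of spectra [see Hong (1999, 2000), Kley et al.\ (2016)]. Another is to keep a single spectrum and change the measure of dependence [see Ahdesm\"aki et al.\ (2005), Zhou (2012), Carcea and Serfling (2015)]. Following the second route, Van Hecke, Volgushev and Dette (2018) studied
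\begin{equation}\label{spec}
\spec_\xi(\omega)=\frac1{2\pi}\sum_{k\in\Z}\xi_ke^{-ik\omega},\qquad \xi_k=\int h\,dF_k^{\otimes m},
\end{equation}
where $F_k$ is the law of $(X_0,X_k)$ and $h$ is a symmetric kernel of order $m$. If $\xi_{n,k}$ is the U-statistic for $\xi_k$, their \emph{U-lag-window estimate} is
\begin{equation}\label{est}
\hat f_{n,\xi}(\omega)=\frac1{2\pi}\sum_{|k|\le r_n}w\Big(\frac k{r_n}\Big)\xi_{n,k}e^{-ik\omega}.
\end{equation}
They proved consistency for general kernels and bandwidths $r_n=n^{1/2-\epsilon}$. They proved asymptotic normality for Kendall's $\tau$ and Spearman's $\rho$, under a further bandwidth restriction and the additional assumption $\alpha(d)=O(d^{-\nu})$ with $\nu>7$. That proof uses the product form of the two kernels, and the authors left open whether this structure can be dispensed with.

We know of no later answer. Kley et al.\ (2016) cover linear functionals of the copula under exponentially decaying dependence. For the classical spectrum, asymptotic normality goes back to Rosenblatt (1984) in the strongly mixing case, and Liu and Wu (2010) reach all bandwidths for causal functions of independent innovations [see also Kreiss et al.\ (2024)]. Weighted statistics of order two are treated by de Jong (1987) for independent data, and by Hsing and Wu (2004) and Zhou (2014) for causal processes. Recent limit theorems for U-statistics and dependence measures of time series concern a single statistic or finitely many lags [see Davis et al.\ (2018), Pohle et al.\ (2025), Giraudo (2026), Li et al.\ (2026)].

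This paper shows that no structure is needed. The estimate \eqref{est} is asymptotically normal for every measurable kernel that satisfies a tail bound, and the limit is determined by one function of two real variables derived from $h$. We also determine exactly which pairs of a mixing rate and a bandwidth guarantee this result. For bounded kernels, all bandwidths with $r_n\to\infty$ and $r_n=o(n)$ are admissible if and only if the rate is $o(d^{-2})$. For the rate $d^{-\delta}$ with $1<\delta\le2$, the exact condition is $r_n/n^{(3-\delta)/(1+\delta)}\to\infty$. Finally, the limit vanishes for the usual measures that characterize independence. For these we prove a second limit theorem, in which the rate is $\sqrt n$ and does not depend on the bandwidth.

Section \ref{sec2} contains notation and examples, and Section \ref{sec3} states the results. They are proved in Section \ref{sec4}, apart from two lemmas whose proofs are given in Section \ref{sec5}.

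\section{Notation and examples of U-lag-window estimates}\label{sec2}

Let $\{X_t\}$ be real-valued and strictly stationary with marginal law $F$. Put $F_\infty=F\otimes F$, $\xi_\infty=\int h\,dF_\infty^{\otimes m}$, $\X_{t,k}=(X_t,X_{t+k})$ and $\mathcal T_k=\{t:1\le t,t+k\le n\}$. For a symmetric function $\phi$ of $c$ pairs let
\[
U_{n,k}(\phi)=\binom{n-|k|}{c}^{-1}\sum_{t_1<\dots<t_c\text{ in }\mathcal T_k}\phi(\X_{t_1,k},\dots,\X_{t_c,k}),
\]
so that $\xi_{n,k}=U_{n,k}(h)$. For $l\in\Z\cup\{\infty\}$ define
\[
h_{c,l}(z_1,\dots,z_c)=\int h\,d\big[(\delta_{z_1}-F_l)\otimes\dots\otimes(\delta_{z_c}-F_l)\otimes F_l^{\otimes(m-c)}\big].
\]
This function integrates to zero against $F_l$ in each argument. We use the Hoeffding decomposition
\begin{equation}\label{hoef}
\xi_{n,k}=\xi_l+\sum_{c=1}^m\binom mcU_{n,k}(h_{c,l})
\end{equation}
with $l=k$ and with $l=\infty$. The linear kernel at independence splits once more,
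\begin{equation}\label{anova}
h_{1,\infty}(x,y)=g_1(x)+g_2(y)+g(x,y),
\end{equation}
where $g_1(x)=\int h_{1,\infty}(x,y)\,dF(y)$ and $g_2(y)=\int h_{1,\infty}(x,y)\,dF(x)$. We call $g$ the \emph{interaction kernel}. It is \emph{canonical}, which means that it integrates to zero against $F$ in either argument.

If the dependence measure vanishes at all product laws, then $g_1=g_2=0$ almost everywhere. To see this, multiply one marginal by $1+\epsilon\phi$, with $\phi$ bounded and centred, and differentiate at $\epsilon=0$.

\begin{example}\label{ex}
Let $F$ be continuous and write $u=F(x)$, $v=F(y)$ and $\mu=\E X_0$. In (i)--(v) we have $g_1=g_2=0$.
\begin{itemize}
\item[(i)] The auto-covariance has $h=\frac12(x_1-x_2)(y_1-y_2)$ and $g=\frac12(x-\mu)(y-\mu)$.
\item[(ii)] Kendall's $\tau$ has $h=\sgn(x_1-x_2)\sgn(y_1-y_2)$. The kernel of Spearman's $\rho$ is the symmetrization of $3\sgn(x_1-x_2)\sgn(y_1-y_3)$. In both cases $g=(2u-1)(2v-1)$.
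\item[(iii)] The Gini auto-covariance [see Carcea and Serfling (2015)] has $h=(y_1-y_2)\sgn(x_1-x_2)$ and $g=(2u-1)(y-\mu)$. Its spectrum is in general complex.
\item[(iv)] Spearman's footrule $1-3\E|F(X_0)-F(X_k)|$ is obtained by symmetrizing $1-\frac32N$, where $N$ counts how many of $x_2,y_2$ lie strictly between $x_1$ and $y_1$. Here
\[
g=1-3\max(u,v)+\tfrac32(u^2+v^2)=\frac6{\pi^2}\sum_{j\ge1}\frac{\cos(\pi ju)\cos(\pi jv)}{j^2},
\]
which is not a finite sum of products.
\item[(v)] Let $h$ be the symmetrization of a multiple of $\phi(x_1,\dots,x_m)\phi(y_1,\dots,y_m)$, where $\phi$ changes sign under each of two disjoint transpositions [compare Weihs et al.\ (2018)]. The choice $\phi=|x_1-x_2|+|x_3-x_4|-|x_1-x_3|-|x_2-x_4|$ gives the squared distance covariance, and its sign gives the coefficient $\tau^*$ of Bergsma and Dassios (2014). Hoeffding's $D$ corresponds to
$\phi=\{I(x_2\le x_1)-I(x_3\le x_1)\}\{I(x_4\le x_1)-I(x_5\le x_1)\}$.
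Integrating all but one argument of $\phi$ against $F$ gives zero, because one of the transpositions fixes the remaining argument. Hence $g=0$.
\item[(vi)] For $m=1$ and $h=I(x\le x_0,y\le x_0)-F(x_0)^2$ we have $g_1(x)=g_2(x)=F(x_0)\{I(x\le x_0)-F(x_0)\}$.
\end{itemize}
\end{example}

\section{Asymptotic theory for arbitrary kernels}\label{sec3}

\subsection{Consistency}

Let $\alpha(d)\le\beta(d)$ be the strong mixing and the absolute regularity coefficients between $\sigma(X_t,t\le0)$ and $\sigma(X_t,t\ge d)$, with $\alpha(0)=\beta(0)=1$. A \emph{decoupled law} is the law of a vector $(X^{(j_1)}_{t_1},\dots,X^{(j_N)}_{t_N})$, where $X^{(1)},X^{(2)},\dots$ are independent copies of the process and the indices are arbitrary. Marginals and products of decoupled laws are decoupled.

Fix $p\in(2,\infty]$. A measurable function $\phi$ is \emph{tame} if there is a constant $C$ such that $P(|\phi|>x)\le(C/x)^p$ for all $x>0$ and all decoupled laws $P$. For $p=\infty$ this means $P(|\phi|>C)=0$. We assume the following.

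\begin{itemize}
\item[(C0)] The process is strictly stationary and $\xi_\infty=0$.
\item[(C1)] We have $r_n\to\infty$ and $r_n/n\to0$. The window $w$ is even, bounded, Riemann integrable, zero outside $[-1,1]$ and continuous at $0$, with $w(0)=1$. Unless $g_1=g_2=0$ almost everywhere, $w$ is also of bounded variation.
\item[(C2)] The kernel $h$ is tame.
\item[(C3)] $\sum_{d\ge1}\beta(d)^{1-2/p}<\infty$.
\end{itemize}

Bounded kernels satisfy (C2) with $p=\infty$. Kernels of polynomial growth of degree $s$ satisfy it if $\E|X_0|^{sp}<\infty$. Compared with the moment assumption of Van Hecke et al.\ (2018), (C2) involves more laws but only a weak $p$th moment. Under (C2) and (C3), Lemma \ref{integ} shows that $\xi_\infty=0$ is equivalent to $\sum_k|\xi_k|<\infty$.

Frequencies are taken modulo $2\pi$. Every $\omega\ne0$ is called \emph{regular}, and $\omega=0$ is called regular if $g_1+g_2=0$ almost everywhere. Thus all frequencies are regular in Example \ref{ex}(i)--(v). Put
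\[
\bar f_{n,\xi}(\omega)=\frac1{2\pi}\sum_{|k|\le r_n}w(k/r_n)\xi_ke^{-ik\omega}.
\]

\begin{theorem}\label{cons}
Assume (C0)--(C3). Then $\E\hat f_{n,\xi}(\omega)=\bar f_{n,\xi}(\omega)+O(r_n/n)$ for all $\omega$, and $\hat f_{n,\xi}(\omega)\to\spec_\xi(\omega)$ in probability for every regular $\omega$. Moreover, with $g_0=g_1+g_2$,
\begin{equation}\label{zero}
\frac{\sqrt n}{r_n}\big(\hat f_{n,\xi}(0)-\bar f_{n,\xi}(0)\big)\dto
\mathcal N\Big(0,\Big(\frac m{2\pi}\int w\Big)^2\sum_{t\in\Z}\Cov(g_0(X_0),g_0(X_t))\Big).
\end{equation}
\end{theorem}

If the variance in \eqref{zero} is positive, consistency at zero holds if and only if $r_n=o(\sqrt n)$. At regular frequencies no such restriction is needed. The dominance of the marginal terms in \eqref{zero} is familiar from weighted U-statistics [see Hsing and Wu (2004)].

\subsection{Asymptotic distribution}

The central limit theorem needs one more condition.

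\begin{itemize}
\item[(N)] There are integers $q_n\ge1$ such that
\[
\frac{n\beta(q_n)}{q_n}+\frac1{r_n}\sum_{1\le d<q_n}(d\wedge r_n)^2\beta(d)^{1-2/p}
+\sqrt{\frac n{r_n}}\sum_{q_n\le d\le r_n}\beta(d)^{1-1/p}\longrightarrow0 .
\]
\end{itemize}

Let $X'$ be an independent copy of $X$. For a tame canonical kernel $G$ put
\[
A_{uv}(G)=\E[G(X_0,X_0')G(X_u,X_v')],\qquad B_{uv}(G)=\E[G(X_0,X_0')G(X_v',X_u)].
\]
Both arrays are absolutely summable by Lemma \ref{quad}.

\begin{theorem}\label{clt}
Assume (C0)--(C3) and (N). Then
\begin{equation}\label{conv}
\sqrt{\frac n{r_n}}\big(\hat f_{n,\xi}(\omega)-\E\hat f_{n,\xi}(\omega)\big)\dto\mathbb G(\omega)
\end{equation}
jointly at any finite set of regular frequencies. Here $\mathbb G$ is a centred complex Gaussian process with $\mathbb G(-\omega)=\overline{\mathbb G(\omega)}$ and
\begin{equation}\label{cov}
\E\big[\mathbb G(\omega)\overline{\mathbb G(\omega')}\big]=\frac{m^2}{4\pi^2}\Big(\int w^2\Big)\sum_{u,v\in\Z}e^{-i(u-v)\omega}
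\big\{A_{uv}(g)I(\omega'=\omega)+B_{uv}(g)I(\omega'=-\omega)\big\}.
\end{equation}
If $g$ is a finite sum of products $\phi(x)\chi(y)$ of bounded centred functions, then $\beta(d)^{1-2/p}$ may be replaced by $\alpha(d)$ in the second term of (N).
\end{theorem}

\begin{remark}
By Theorem \ref{cons} one may centre at $\bar f_{n,\xi}(\omega)$, so the usual bias expansions apply. For $\tau$ and $\rho$ we have $A_{uv}=B_{uv}=\rho_u\rho_v/9$, and the variance is
\[
\frac{m^2}{9}\,\spec_\rho^2(\omega)\big(1+I(\omega\in\{0,\pi\})\big)\int w^2
\]
with $m=2$ and $m=3$, respectively. These are the limits found by Van Hecke et al.\ (2018). Spearman's spectrum appears in both because the two measures have the same interaction kernel. Taking $q_n=n$ in the last assertion of Theorem \ref{clt} gives these limits for all bandwidths in (C1), provided that $\sum\beta(d)<\infty$ and $\alpha(d)=o(d^{-2})$. This contains both of their normality theorems. For the Gini spectrum and $0<\omega<\pi$ we obtain $\E|\mathbb G(\omega)|^2=\frac43\spec_\rho(\omega)\spec(\omega)\int w^2$, where $\spec$ is the classical spectral density.
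\end{remark}

\subsection{Necessity of condition (N)}

For no mixing rate, bandwidth or frequency can (N) be weakened. This is a statement about the class of processes with a given rate, and not about each of its members.

\begin{theorem}\label{nec}
Let $1\ge b(1)\ge b(2)\ge\dots>0$ with $\sum b(d)^{1-2/p}<\infty$. Let $r_n$ and $w\ge0$ satisfy (C1), and fix $\omega$. Suppose that (N) fails with $b$ in place of $\beta$. Then there is a process with $\beta(d)\le b(d)$ for all $d\ge1$ that satisfies (C0)--(C3) with the auto-covariance kernel, and for which \eqref{conv} fails at $\omega$. If $p=\infty$, this process has a uniform marginal law, and \eqref{conv} also fails for Kendall's $\tau$ and Spearman's $\rho$.
\end{theorem}

Call $r_n$ \emph{admissible} for such a rate $b$ if \eqref{conv} holds at all regular frequencies whenever (C0)--(C3) hold and $\beta\le b$. By Theorems \ref{clt} and \ref{nec}, admissibility is equivalent to (N) for $b$.

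\begin{corollary}\label{cor}
Put $\theta=1-2/p$.
\begin{itemize}
\item[(i)] All bandwidths in (C1) are admissible if and only if $d^2b(d)^\theta\to0$.
\item[(ii)] If $b(d)\asymp d^{-\delta}$ with $1<\delta\theta\le2$, a bandwidth in (C1) is admissible if and only if $r_n/n^{(3-\delta\theta)/(1+\delta)}\to\infty$.
\end{itemize}
\end{corollary}

\subsection{Kernels that are degenerate under independence}

For the kernels of Example \ref{ex}(v) the limit in \eqref{conv} is zero. The argument given in that example shows that they satisfy the following condition, for every $F$ under which the integrals exist.

\begin{itemize}
\item[(D)] We have $m\ge2$, and $H(z_1,z_2)=\int h(z_1,z_2,\cdot)\,dF_\infty^{\otimes(m-2)}$ integrates to zero against $F$ in each of its four real arguments, for all values of the other three.
\end{itemize}

Put $H_u=\E H((X_0,X_0'),(X_u,X_u'))$ and
\[
B_n(\omega)=\frac{m(m-1)}{2\pi}\Big(\sum_{u\ge1}H_u\Big)\sum_{|k|\le r_n}\frac{w(k/r_n)e^{-ik\omega}}{n-|k|}.
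\]

\begin{theorem}\label{deg}
Assume (C0)--(C3) and (D). Then $\sum_k|k\xi_k|<\infty$, and jointly at any finite set of frequencies
\[
\sqrt n\big(\hat f_{n,\xi}(\omega)-\bar f_{n,\xi}(\omega)-B_n(\omega)\big)\dto\frac m{2\pi}\sum_{k\in\Z}Y_ke^{-ik\omega}.
\]
Here $(Y_k)$ is a centred Gaussian sequence with $\E Y_kY_l=\sum_t\Cov(h_{1,k}(\X_{0,k}),h_{1,l}(\X_{t,l}))$, and the series converges in $L^2$.
\end{theorem}

\begin{remark}
Condition (N) is not required here. Let $\omega\ne0$, and let $w$ be of bounded variation with $1-w(x)=o(|x|)$ as $x\to0$. Then $B_n(\omega)=O(1/n)$ by summation by parts, and $\bar f_{n,\xi}-\spec_\xi=o(1/r_n)$ by dominated convergence. For $\sqrt n\le r_n=o(n)$ the theorem therefore gives the limit of $\sqrt n(\hat f_{n,\xi}(\omega)-\spec_\xi(\omega))$. These spectra are thus estimated at the parametric rate, without a trade-off between bias and variance. If $X_0$ and $X_k$ are independent, then $Y_k=0$. We do not study the finer limits under serial independence, which belong to the testing theory of Hong (1999, 2000).
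\end{remark}

\section{Proofs}\label{sec4}

We write $r=r_n$ and $\theta=1-2/p$, and take $n$ so large that $r\le n/2$. For real $x$ let $\gamma(x)=\beta(\lfloor|x|\rfloor)^\theta$. Constants $C$ do not depend on $n$, lags, times or block lengths.

Weak $L^p$ bounds are preserved, up to constants, by finite sums and conditional expectations. Hence $h_{c,l}$, $g_1$, $g_2$ and $g$ are tame, uniformly in $l$. By (C3) and monotonicity, $d\gamma(d)\to0$. We can therefore fix integers $q_0=q_0(n)\to\infty$ with
\begin{equation}\label{q0}
q_0=o(\sqrt n),\qquad n\gamma(q_0)/q_0\to0 .
\end{equation}
In particular $\gamma(q_0)=o(n^{-1/2})$. Put $k_0=2mq_0$ and
\[
\psi_k(z)=\int h(z,\cdot)\,d\big(F_k^{\otimes(m-1)}-F_\infty^{\otimes(m-1)}\big),
\]
so that $h_{1,k}=h_{1,\infty}+\psi_k-\xi_k$. The following two lemmas hold under (C0)--(C3) and are proved in Section \ref{sec5}.

\begin{lemma}\label{rem}
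Let $2\le c\le m$ and $|k|\le r$.
\begin{itemize}
\item[(i)] For tame $\phi$ on $\R$ we have $\Var(\sum_ta_t\phi(X_t))\le C\sum_t|a_t|^2$. Moreover $\Var U_{n,k}(\psi_k)\le C\gamma(k)^2/n$.
\item[(ii)] $|\E U_{n,k}(h_{c,k})|\le C/n$.
\item[(iii)] For sets $\mathcal K_n\subset\{k:|k|\le r\}$ we have $\sum_{k\in\mathcal K_n}|U_{n,k}(h_{c,k})|=O_\Prob(|\mathcal K_n|n^{-c/2})$. The same bound holds for $h_{c,\infty}$ if $|k|>k_0$ on $\mathcal K_n$.
\end{itemize}
\end{lemma}

Let $G$ be tame and canonical. Let $a=(a_{st})_{1\le s,t\le n}$ be uniformly bounded weights that vanish for $|s-t|>r$. Put $\|a\|^2=\sum|a_{st}|^2$ and
\[
Q(a,G)=\sum_{s,t}a_{st}\{G(X_s,X_t)-\E G(X_s,X_t)\},\qquad
\mathcal S(G)=\sum_{u,v}\big(|A_{uv}(G)|+|B_{uv}(G)|\big).
\]

\begin{lemma}\label{quad}
With a constant depending only on $p$ and the weak $L^p(F_\infty)$ bound of $G$,
\begin{equation}\label{AB}
|A_{uv}(G)|+|B_{uv}(G)|\le\min\big\{2\|G\|^2_{L^2(F_\infty)},\,C\gamma(u)\gamma(v)\big\}.
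\end{equation}
For all integers $q\ge1$ and all $x>0$,
\begin{multline}\label{Qb}
\Prob\Big(|Q(a,G)|>x+Cn\sum_{q\le d\le r}\beta(d)^{1-1/p}\Big)\\
\le\frac{3n\beta(q)}q+\frac1{x^2}\Big\{9\|a\|^2\mathcal S(G)+Cn+Cn\sum_{1\le d<q}(d\wedge r)^2\gamma(d)\Big\},
\end{multline}
where $C$ may depend on $G$. If $G$ is a finite sum of products of bounded centred functions, then $\gamma(d)$ may be replaced by $\alpha(d)$ in \eqref{Qb}.
\end{lemma}

We also use the central limit theorem of Doukhan, Massart and Rio (1994) in the following form. If a centred strictly stationary sequence $(W_t)$ is in weak $L^p$ and its strong mixing coefficients are summable to the power $\theta$, then $n^{-1/2}\sum_{t=1}^nW_t\dto\mathcal N(0,\sum_t\E W_0W_t)$. Finally, comparing $d$ with $\lfloor d/4\rfloor$ gives
\begin{equation}\label{dbl}
\sum_{0\le d\le3q}(1+d\wedge r)^2\gamma(d)\le C+C\sum_{1\le d<q}(d\wedge r)^2\gamma(d),
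\end{equation}
and the same holds with $\alpha$ in place of $\gamma$.

\subsection{Proof of Theorem \ref{cons}}

Let $a_{st}(\omega)=\frac n{n-|k|}w(k/r)e^{-ik\omega}$ with $k=t-s$, and let $a_s(\omega)=n^{-1}\sum_{t=1}^na_{st}(\omega)$. Since $w$ is even, \eqref{hoef} with $l=k$ and \eqref{anova} give
\begin{equation}\label{dec}
\frac{2\pi}m\big(\hat f_{n,\xi}(\omega)-\bar f_{n,\xi}(\omega)\big)=\frac1nQ(a(\omega),g)+d_{n,1}+d_{n,2}+d_{n,3},
\end{equation}
where
\begin{align*}
d_{n,1}&=\sum_{s=1}^n\{a_s(\omega)g_1(X_s)+a_s(-\omega)g_2(X_s)\},\\
d_{n,2}&=\sum_{|k|\le r}w(k/r)e^{-ik\omega}\{U_{n,k}(\psi_k)-\E U_{n,k}(\psi_k)\},\\
d_{n,3}&=\frac1m\sum_{|k|\le r}w(k/r)e^{-ik\omega}\sum_{c=2}^m\binom mcU_{n,k}(h_{c,k}).
\end{align*}
By Lemma \ref{rem}, $d_{n,2}=O_\Prob(n^{-1/2})$, $d_{n,3}=O_\Prob(r/n)$ and $\E d_{n,3}=O(r/n)$. All terms except $d_{n,3}$ are centred, so the assertion about the mean follows.

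If $g_1=g_2=0$, or if $\omega=0$ is regular, then $d_{n,1}=0$ almost surely. In the remaining regular case, $\omega\ne0$ and the sequence $w(k/r)/(n-|k|)$ has total variation $O(1/n)$. Summation by parts then gives $\max_s|a_s(\pm\omega)|=O(1/n)$, and so $d_{n,1}=O_\Prob(n^{-1/2})$. Hence at every regular frequency
\begin{equation}\label{lin}
\sqrt{\frac nr}\big(\hat f_{n,\xi}(\omega)-\E\hat f_{n,\xi}(\omega)\big)=\frac m{2\pi}\frac{Q(a(\omega),g)}{\sqrt{nr}}+o_\Prob(1).
\end{equation}
Inequality \eqref{Qb} with $q=q_0$ shows that $Q(a(\omega),g)=o_\Prob(n)$, because the expression in braces is $O(nr+nq_0^2)=o(n^2)$. Also $\bar f_{n,\xi}\to\spec_\xi$ by dominated convergence. This proves consistency.

For \eqref{zero} take $q=n$ in \eqref{Qb}. As $\sum_d(d\wedge r)^2\gamma(d)=o(r^2)$, we obtain $Q(a(0),g)=o_\Prob(r\sqrt n)$. Thus only $d_{n,1}=\sum_sa_s(0)g_0(X_s)$ contributes to the limit. The numbers $na_s(0)/r$ are bounded, and they converge to $\int w$ uniformly in $r<s\le n-r$. Lemma \ref{rem}(i) and the central limit theorem for $g_0(X_s)$ complete the proof.\hfill$\Box$

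\subsection{Proof of Theorem \ref{clt} -- main arguments}

We may assume that the distinct frequencies $\omega_j$ form a set that is symmetric about zero. By \eqref{lin} and the Cram\'er--Wold device, it suffices to treat $Q(a,g)$ with the real weights
\[
a_{st}=\frac n{n-|t-s|}w\Big(\frac{t-s}r\Big)z(t-s),\qquad z(k)=\sum_jz_je^{-ik\omega_j},
\]
where opposite frequencies have conjugate coefficients.

We keep track of variances through the decoupled form
\[
\tilde Q(a,G)=2^{-1/2}\sum_{s,t}a_{st}\{G(X_s,X_t')+G(X_s',X_t)\}.
\]
It is linear in $a$ and in $G$. With the weights extended by zero,
\begin{equation}\label{tilde}
\E\tilde Q(a,G)^2=\sum_{u,v}\sum_{s,t}a_{st}\{a_{s+u,t+v}A_{uv}(G)+a_{t+v,s+u}B_{uv}(G)\}\le\|a\|^2\mathcal S(G).
\end{equation}
For fixed $u$, the average $r^{-1}\sum_kw(k/r)w((k+u)/r)e^{ik\lambda}$ tends to $\int w^2$ if $\lambda\in2\pi\Z$ and to zero otherwise. This follows by approximating $w$ with step functions. Dominated convergence now gives
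\begin{equation}\label{limvar}
\frac{\E\tilde Q(a,g)^2}{nr}\longrightarrow\sigma^2:=\Big(\int w^2\Big)\sum_j\sum_{u,v}e^{-i(u-v)\omega_j}\{|z_j|^2A_{uv}(g)+z_j^2B_{uv}(g)\}.
\end{equation}
This is the variance that \eqref{cov} prescribes for $\frac{2\pi}m\sum_jz_j\mathbb G(\omega_j)$. We must therefore show that $Q(a,g)/\sqrt{nr}\dto\mathcal N(0,\sigma^2)$.

\emph{Approximation of the kernel.} Take an increasing sequence of finite $\sigma$-fields $\mathcal A$ that generates the Borel sets, and let $G=\E_{F_\infty}[g\mid\mathcal A\otimes\mathcal A]$. This kernel is canonical, so it has a version that is a finite sum of products of centred indicators. Along the sequence, $g-G$ tends to zero in $L^2(F_\infty)$ and stays bounded in weak $L^p(F_\infty)$. By \eqref{AB} and dominated convergence, $\mathcal S(g-G)\to0$. For the last assertion of the theorem we simply take $G=g$.

\emph{Approximation of the weights.} Fix an integer $K\ge2$. Let $\ell=\lfloor r/K\rfloor$, $\ell'=\lceil\ell/K\rceil$, $N=\lfloor n/\ell\rfloor$ and
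\[
I_j=\{(j-1)\ell+1,\dots,j\ell-\ell'\},\qquad1\le j\le N.
\]
Write $w_j=w(j/K)$. Put $a'_{st}=w_{j-i}z(t-s)$ if $s\in I_i$, $t\in I_j$ and $0<|i-j|<K$, and put $a'_{st}=0$ otherwise. For large $n$, at most $Cnr/K$ pairs with $|s-t|\le r$ fall under the second case. In the first case $|(t-s)/r-(j-i)/K|\le2/K$. Since $w$ is Riemann integrable,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\|a-a'\|^2/(nr)=0 .
\]

Now write $Q(a,g)=Q(a',G)+Q(a-a',G)+Q(a,g-G)$, and split $\tilde Q$ in the same way. Choose first $G$, then $K$, and let $n\to\infty$. After division by $\sqrt{nr}$, the last two terms become arbitrarily small. For $Q$ this holds in probability, by \eqref{Qb} and (N). For $\tilde Q$ it holds in $L^2$, by \eqref{tilde}. In view of \eqref{limvar}, the theorem follows once we prove, for fixed $G$ and $K$, that
\begin{equation}\label{core}
\E\exp\Big(\frac{iQ(a',G)}{\sqrt{nr}}\Big)-\exp\Big(-\frac{\E\tilde Q(a',G)^2}{2nr}\Big)\longrightarrow0 .
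\end{equation}

\subsubsection{Proof of (\ref{core})}

Constants may now depend on $G$ and $K$. Let $\Psi_t$ be the vector consisting of the factors of $G$, each multiplied by every $\cos(\omega_jt)$ and $\sin(\omega_jt)$. There is a fixed symmetric matrix $\Lambda$ with
\[
z(t-s)G(x,y)+z(s-t)G(y,x)=\Psi_s(x)^T\Lambda\Psi_t(y).
\]
Define
\[
T_j=\ell^{-1/2}\sum_{t\in I_j}\Psi_t(X_t),\qquad V_j=\sum_{i\ge1,\ 0<j-i<K}w_{j-i}\Lambda T_i,\qquad Z_j=V_j^TT_j .
\]
Then $Q(a',G)=\ell\sum_j(Z_j-\E Z_j)$ and $|T_j|+|V_j|\le C\sqrt r$. The matrices $\Sigma_j=\E T_jT_j^T$ are bounded, and
\begin{equation}\label{off}
\max_i\sum_{j\ne i}|\E T_iT_j^T|\le C\sum_{d\ge\ell'}\beta(d)\to0 .
\end{equation}
If $T_j'$ is formed from $X'$, then $\tilde Q(a',G)=2^{-1/2}\ell\sum_{0<|i-j|<K}w_{j-i}T_i^T\Lambda T_j'$. Hence \eqref{off} gives $\E\tilde Q(a',G)^2=\ell^2N(s_n^2+o(1))$, where
\[
s_n^2=\frac1N\sum_{0<j-i<K}w_{j-i}^2\tr(\Sigma_i\Lambda\Sigma_j\Lambda)
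\]
is bounded. Since $\ell^2N/(nr)\to1/K$, it suffices to prove that $N^{-1/2}\sum_j(Z_j-\E Z_j)\dto\mathcal N(0,s^2)$ along every subsequence on which $s_n^2\to s^2$.

\emph{Step 1: the variables $|T_j|^2$ are uniformly integrable.}
Apply the blocking of Section \ref{block} with $M=1$ and $q=\lceil\sqrt\ell\,\rceil$ to a coordinate of $T_j$. Let $S$ be one of the two resulting subsums, and let $S^*$ be its version for the block process. Then $S^*$ is a sum of independent, centred, uniformly bounded variables whose total variance is bounded. Hence $\E S^{*4}\le C$. The total variation distance between $S$ and $S^*$ is at most $\ell\beta(q)/q\to0$, and $|\E S^2-\E S^{*2}|\le C\sum_{d>q}\beta(d)\to0$. For each $x>0$ we conclude, uniformly in $j$, that
\[
\E(S^2-x)_+=\E S^2-\E(S^2\wedge x)=\E(S^{*2}-x)_++o(1)\le C/x+o(1).
\]

\emph{Step 2: dependence between blocks.}
We reduce to the case in which $(T_j)$ has strong mixing coefficients bounded by a nonincreasing sequence $\bar\alpha_j$ such that, for some $J=J(n)\ge1$,
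\begin{equation}\label{abar}
r^2\sum_{j=1}^J\bar\alpha_j\to0,\qquad r\sqrt N\,\bar\alpha_J\to0 .
\end{equation}
Let $q=q_n$ be as in (N). Suppose first that $q\le\ell'/2$. Replacing the $T_j$ by independent copies changes their joint law by at most $N\beta(\ell')\le n\beta(q)/q\to0$ in total variation. The centring is negligible, since
\[
\sqrt N\max_j|\E Z_j|\le C\sqrt N\,r\beta(\ell')\le C\sqrt{n/r}\sum_{q\le d\le r}\beta(d)\to0 .
\]
So we may take the $T_j$ independent and put $\bar\alpha_j=0$ and $J=1$.

Suppose next that $q>\ell'/2$. Put $\bar\alpha_j=\alpha(j\ell')$ and $J=\min(\lceil q/\ell'\rceil,\lceil\sqrt N/r\rceil)$. Then $J\ell'\le3q$. Since $\ell'\asymp r$, condition (N) and \eqref{dbl} give
\[
r^2\sum_{j\le J}\bar\alpha_j\le\frac Cr\sum_{d\le3q}(d\wedge r)^2\alpha(d)\to0 .
\]
If $J=\lceil\sqrt N/r\rceil$, then $r\sqrt N\bar\alpha_J\le r^2J\bar\alpha_J\to0$. Otherwise $q\le J\ell'\le C\sqrt N$, and $r\sqrt N\bar\alpha_J\le Cn\beta(q)/q\to0$. This establishes \eqref{abar}.

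\emph{Step 3: martingale approximation.}
Let $\F_j=\sigma(T_i,i\le j)$, which is trivial for $j\le0$. Write $Z_j-\E Z_j=D_j+R_j+R_j'$ with
\[
D_j=Z_j-\E[Z_j|\F_{j-1}],\qquad R_j=\E[Z_j|\F_{j-1}]-\E[Z_j|\F_{j-K-J}].
\]
We use the standard inequality $\E|\E[W|\F]-\E W|\le4\|W\|_\infty\alpha(\sigma(W),\F)$. It gives $\E|R_j'|\le Cr\bar\alpha_J$, so $\sum_jR_j'=o_\Prob(\sqrt N)$. Applied to $T_j$, it gives
\[
\E R_j^2\le\E\big(V_j^T\E[T_j|\F_{j-1}]\big)^2\le Cr^2\bar\alpha_1 .
\]
For $i\le j-K-J$ we have $\E R_iR_j=0$. For $j-K-J<i<j-K$, conditioning on $\F_i$ gives $|\E R_iR_j|\le Cr^2\bar\alpha_{j-K-i}$. With the Cauchy--Schwarz inequality for $|i-j|\le K$, we obtain
\[
\E\Big(\sum_jR_j\Big)^2\le CNr^2\sum_{j\le J}\bar\alpha_j=o(N).
\]

\emph{Step 4: the martingale limit.}
We have
\[
\E[Z_j^2I(|Z_j|>x^2)]\le\E[|V_j|^2I(|V_j|>x)|T_j|^2]+\E[|V_j|^2|T_j|^2I(|T_j|>x)].
\]
Both expectations factorize up to an error $Cr^2\bar\alpha_1\to0$. By Step 1 the $Z_j^2$, and hence the $D_j^2$, are uniformly integrable. This gives the Lindeberg condition.

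The $L^1$ distance between $\E[D_j^2|\F_{j-1}]$ and $W_j=V_j^T\Sigma_jV_j$ is at most $Cr^2\bar\alpha_1$. The $W_j$ are uniformly integrable. After truncation at a fixed level, their covariances are $O(\bar\alpha_1)=o(1)$ at distances of at least $K$. Thus $N^{-1}\sum_j(W_j-\E W_j)\to0$ in probability, while $N^{-1}\sum_j\E W_j=s_n^2+o(1)$ by \eqref{off}.

A martingale array that satisfies the Lindeberg condition, and whose conditional variance converges in probability to a constant $s^2$, has the limit $\mathcal N(0,s^2)$ [see Hall and Heyde (1980), Corollary 3.1 and the remarks following it]. This proves \eqref{core}.\hfill$\Box$

\subsection{Proof of Theorem \ref{nec}}

We insert rare, long, oscillating stretches into white noise. Rare long stretches are a classical source of counterexamples for partial sums [see Davydov (1973), Doukhan et al.\ (1994)]. We place them by a Poisson process with a thinning of Mat\'ern type, which allows an arbitrary rate $b$.

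For a Poisson process $\Pi$ with intensity $\lambda$ we use the Mecke formula $\E\sum_{I\in\Pi}\phi(I,\Pi)=\int\E\phi(I,\Pi+\delta_I)\,d\lambda(I)$ and its version for two points. We also use the Poincar\'e inequality $\Var\phi(\Pi)\le\int\E\{\phi(\Pi+\delta_I)-\phi(\Pi)\}^2d\lambda(I)$ [see Last and Penrose (2017), Chapters 4 and 18].

\subsubsection{Choice of the intensities}

For $L\ge1$ put $b_L=b(3L)$, $y_L=b_L^{-1/(2p)}\ge1$ and $\lambda_L^0=(b_L-b_{L+1})/(9L)$. Then
\begin{equation}\label{eta}
\sum_L\lambda_L^0L^2y_L^4\le\sum_{d\ge1}\sum_{L\ge d}(b_L-b_{L+1})b_L^{-2/p}\le\sum_{d\ge1}\int_0^{b_d}u^{-2/p}du<\infty .
\end{equation}
Let $a_{st}$ be the real part of $a_{st}(\omega)$ for $s\ne t$, and let $a_{ss}=0$. Put $c_\omega=1/9$ if $\omega\in\{0,\pi\}$ and $c_\omega=1/18$ otherwise. For an interval $I$ of $L$ integers and a sequence $0\le\lambda\le\lambda^0$ define
\[
\zeta_I=\frac{c_\omega y_L^2}{\sqrt{nr}}\sum_{s,t\in I\cap[1,n]}a_{st}\cos((t-s)\omega),\qquad
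J_n(\lambda)=\sum_I\lambda_{|I|}\min(\zeta_I^2,\zeta_I).
\]
Since $w\ge0$,
\begin{equation}\label{zeta}
0\le\zeta_I\le Cy_L^2L\,|I\cap[1,n]|/\sqrt{nr}.
\end{equation}
Hence $J_n(\lambda^0)$ is finite, and each fixed length contributes $O(1/r)$ to it.

We claim that $\limsup J_n(\lambda^0)>0$. Put
\[
x_L=y_L^2L(L\wedge r)/\sqrt{nr},\qquad\Phi(L)=(n/L)\min(x_L^2,x_L).
\]
The function $\Phi$ is nondecreasing. We have $w\ge1/2$ near zero, and $\cos^2(k\omega)+\cos^2((k+1)\omega)$ is bounded away from zero. So for large $n$, $\zeta_I\ge x_L/C$ whenever $I\subset[1,n]$ and $L\ge3$. For $L\le n/2$ there are at least $n/2$ such intervals. Using \eqref{eta} for the lengths $L>n/2$, we get
\begin{equation}\label{Phi}
\sum_L(b_L-b_{L+1})\Phi(L)\le CJ_n(\lambda^0)+C/r+C\sqrt{r/n}.
\end{equation}
Let $q$ be the first $L$ with $x_L>1$. Each of the three numbers
\[
\frac nqI(L\ge q),\qquad\frac1r\sum_{d\le L,\ d<q}(d\wedge r)^2y_d^4,\qquad\sqrt{\frac nr}\sum_{q\le d\le L\wedge r}y_d^2
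\]
is at most $\Phi(L)$. Multiplying them by $b_L-b_{L+1}$ and summing over $L$ produces the three terms of (N) for the sequence $(b_d)$. If $J_n(\lambda^0)\to0$, then \eqref{Phi} shows that (N) holds for $(b_d)$. It then holds for $b$ with $3q$ in place of $q$, as one sees by comparing $d$ with $\lfloor d/3\rfloor$. This contradicts the assumption and proves the claim.

Fix $c_0\in(0,1/4]$ with $2c_0<\limsup J_n(\lambda^0)$. For every $\eta\in(0,1)$ there are a sequence $\lambda\le\lambda^0$ and a subsequence $n_j$ with
\begin{equation}\label{hump}
\sum_L\lambda_LL^2y_L^4\le\eta,\qquad J_{n_j}(\lambda)\to c_0 .
\end{equation}
Indeed, choose $L_1$ so that the terms with $L\ge L_1$ in \eqref{eta} sum to at most $\eta$, and put $\lambda_L=0$ for $L<L_1$. Given $L_j$, choose $n_j>n_{j-1}$ such that $J_{n_j}(\lambda^0)>2c_0$ and the lengths below $L_j$ contribute at most $c_0/(2j)$. Then choose $L_{j+1}$ such that the lengths $L\ge L_{j+1}$ contribute at most $c_0/(2j)$. Finally scale $\lambda^0$ down on $[L_j,L_{j+1})$ so that these lengths contribute exactly $c_0$.

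From now on $n$ runs through this subsequence, and constants do not depend on $\eta$.

\subsubsection{Construction of the process}

Let $\Theta$ be uniform on $\{0,\pi\}$ if $\omega\in\{0,\pi\}$, and uniform on $[0,2\pi)$ otherwise. Given $\Theta$, let the variables $V_t$ be independent with densities $\frac12(1+x\cos(\omega t+\Theta))$ on $[-1,1]$. The process $V$ is stationary and has uniform marginals.

Let $\Pi$ be a Poisson process of intervals, in which each interval of length $L$ has intensity $\lambda_L$. Mark its points with independent copies $V^I$ of $V$. Delete every point that meets another point of $\Pi$ of at least the same length. The remaining intervals are disjoint and form the set $\Pi_0$. Let the variables $\varepsilon_t$ be independent and uniform on $[-1,1]$, and independent of everything else. Put
\[
X_t=y_{|I|}V_t^I\quad\text{if }t\in I\in\Pi_0,\qquad X_t=\varepsilon_t\quad\text{if $t$ is not covered by }\Pi_0 .
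\]
This process is strictly stationary and centred. For $p=\infty$ its marginal law is uniform on $[-1,1]$. For $p<\infty$ and $x\ge1$ we have $\Prob(X_0^2>x)\le\sum_{L:y_L^2>x}L\lambda_L\le x^{-p}$. So (C0) and (C2) hold.

Let $3I$ denote $I$ extended by $|I|$ points on both sides. The variable $X_t$ is determined by $\varepsilon_t$ and the marked intervals with $t\in3I$. The probability that some $3I$ contains both $0$ and $d$ is at most $\sum_{3L>d}3L\lambda_L\le b(d)/3$. If these intervals are erased from $\Pi$, then $(X_t)_{t\le0}$ and $(X_t)_{t\ge d}$ become independent. Erasing them changes the joint law and each of the two marginal laws by at most $b(d)/3$ in total variation. Hence $\beta(d)\le b(d)$.

\subsubsection{Failure of (\ref{conv})}

For the kernels in the theorem, $g$ is a nonzero multiple of $xy$ on the range of the process. The diagonal terms in \eqref{lin} are negligible by Lemma \ref{rem}(i). So it suffices to study $Q_X=\sum a_{st}X_sX_t$. Define $Q_\varepsilon$ in the same way from $(\varepsilon_t)$.

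Call the intervals of $\Pi_0$ and the uncovered points \emph{cells}. Given $\Pi$, the values on different cells are independent and centred. Moreover, for $s\ne t$,
\begin{equation}\label{VV}
\E[V_sV_t|\Theta]=\tfrac1{18}\{\cos((t-s)\omega)+\cos((s+t)\omega+2\Theta)\}.
\end{equation}
The terms of $Q_X$ with $s,t\in I\in\Pi_0$ therefore have conditional mean $\sqrt{nr}\,\zeta_I$ given $\Pi$, and
\begin{equation}\label{QX}
Q_X=Q_\varepsilon+\sqrt{nr}\sum_{I\in\Pi}\zeta_I-\sqrt{nr}\,\Delta+R_1+R_2-R_3 .
\end{equation}
Here $\Delta$ is the sum of $\zeta_I$ over the deleted intervals. The sum $R_1$ consists of the conditionally centred terms of $Q_X$ within cells. The sum $R_2$ consists of the terms with $s,t$ in different cells, at least one of them covered. The sum $R_3$ consists of the terms of $Q_\varepsilon$ with $s$ or $t$ covered. We show that, for large $n$,
\begin{equation}\label{small}
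\E R_1^2+\E R_2^2+\E R_3^2\le C\eta nr,\qquad\E|\Delta-\E\Delta|\le C\sqrt\eta .
\end{equation}

First, orthogonality gives $\E R_3^2\le Cnr\sum L\lambda_L\le C\eta nr$.

In $R_2$, the contributions of different unordered pairs of cells are conditionally uncorrelated. Give an interval of length $L$ the weight $Ly_L^2$, and an uncovered point the weight $1$. The squared contribution of two cells is at most $C$ times the product of their weights, multiplied by the number of pairs $(s,t)\in[1,n]^2$ with $|s-t|\le r$ that they contain. By the Mecke formula and \eqref{hump}, each pair $(s,t)$ contributes at most $C(2\eta+\eta^2)$ in expectation. This gives the bound for $R_2$.

For $R_1$, fix $I\in\Pi_0$ of length $L$ and put $L'=|I\cap[1,n]|$. Changing one $V_t^I$ changes its contribution by at most $Cy_L^2(L'\wedge r)$. By the Efron--Stein inequality, the variance given $\Theta$ is at most $Cy_L^4L'Lr$. The conditional mean does not depend on $\Theta$ if $\omega\in\{0,\pi\}$. Otherwise it varies by at most $Cy_L^2(L'\wedge r)$, because for each lag the second cosine in \eqref{VV} has bounded partial sums. Thus $\E R_1^2\le Cnr\sum\lambda_LL^2y_L^4\le C\eta nr$.

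It remains to treat $\Delta$. The intervals that can delete a given interval have total intensity at most $\sum2L\lambda_L\le2\eta$. Hence the terms with $\zeta_I>1$ contribute at most $2\eta J_n(\lambda)$ to $\E\Delta$. Put $\zeta_I'=\zeta_I$ if $\zeta_I\le1$, and $\zeta_I'=0$ otherwise. Adding an interval $I'$ to $\Pi$ changes the sum of the remaining terms by at most
\[
\zeta'_{I'}\,I(I'\text{ is deleted})+W_{I'},\qquad W_{I'}=\sum_{I\in\Pi:\ |I|\le|I'|,\ I\cap I'\ne\emptyset}\zeta_I' .
\]
Summed over $I'$ against $\lambda_{|I'|}$, the second moment of the first term and the variance of $W_{I'}$ each give at most $2\eta J_n(\lambda)$. All intervals in $W_{I'}$ lie in $3I'$, so \eqref{zeta} yields $\E W_{I'}\le C|3I'\cap[1,n]|/\sqrt{nr}$. Consequently $\sum_{I'}\lambda_{|I'|}(\E W_{I'})^2\le C\eta/r$. The Poincar\'e inequality completes the proof of \eqref{small}.

By Theorem \ref{clt}, $Q_\varepsilon/\sqrt{nr}\dto\mathcal N(0,\sigma_\varepsilon^2)$, where $\sigma_\varepsilon^2$ does not depend on $\eta$. As $Q_\varepsilon$ is independent of $\Pi$, \eqref{QX} and \eqref{small} give
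\[
\E\exp\Big(i\frac{Q_X-\E Q_X}{\sqrt{nr}}\Big)=e^{-\sigma_\varepsilon^2/2}e^{\chi_n}+O(\sqrt\eta)+o(1),\qquad
\chi_n=\sum_I\lambda_{|I|}(e^{i\zeta_I}-1-i\zeta_I).
\]
For $x\ge0$ the real and imaginary parts of $e^{ix}-1-ix$ are both nonpositive, and their sum is at most $-\min(x^2,x)/C$. Hence $J_n(\lambda)/C\le|\chi_n|\le2J_n(\lambda)\le1$ for large $n$. It follows that $\liminf|e^{\chi_n}-1|\ge c_0/C$.

If \eqref{conv} held, the characteristic function would converge to $e^{-\sigma_X^2/2}$, where $\sigma_X/\sigma_\varepsilon$ is the ratio of the classical spectral densities of $X$ and $\varepsilon$ at $\omega$. This ratio is $1+O(\eta)$, since
\[
\sum_k|\E X_0X_k-\E\varepsilon_0\varepsilon_k|\le C\sum_L\lambda_LL^2y_L^2\le C\eta .
\]
We would obtain $c_0\le C\sqrt\eta$, which is false for small $\eta$.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor}}

(i) If $d^2b(d)^\theta\to0$, then (N) holds with $q_n=n$. Otherwise there are $d_j\uparrow\infty$ and $\epsilon>0$ with $d_j^2b(d_j)^\theta\ge\epsilon$. Choose increasing integers $n_j\ge d_j^2/b(d_j)$. Put $r_{n_j}=d_j$, and $r_n=\sqrt n$ for all other $n$. The first term of (N) forces $q_{n_j}>d_j$ for large $j$, and then the second term is at least $\epsilon/3$.

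(ii) The first term of (N) tends to zero if and only if $q_n/n^{1/(1+\delta)}\to\infty$. The second is at least a multiple of $(q_n\wedge r)^{3-\delta\theta}/r$. Since $3-\delta\theta\ge1$, it tends to zero if and only if $q_n^{3-\delta\theta}=o(r)$. A sequence $q_n$ with both properties exists exactly under the stated condition. For such a sequence the square of the third term is at most $C(n/r)q_n^{2-\delta-\delta\theta}\le Cq_n^{3-\delta\theta}/r\to0$.\hfill$\Box$

\subsection{Proof of Theorem \ref{deg}}

Under (D) we have $h_{1,\infty}=0$ and $h_{2,\infty}=H$. Let $\nu_k=F_k-F_\infty$. In the expansion of $\xi_k=\int h\,d(F_\infty+\nu_k)^{\otimes m}$, the constant and linear terms vanish. Likewise, $H_u$ is the integral of $H$ against $\nu_u(dx_1,dx_2)\nu_u(dy_1,dy_2)$. Lemma \ref{integ} therefore gives
\begin{equation}\label{sq}
|\xi_k|+|H_k|\le C\gamma(k)^2 .
\end{equation}
In particular $\sum_k|k|(|\xi_k|+|H_k|)<\infty$.

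\emph{Lags $|k|\le k_0$.} We use \eqref{hoef} with $l=k$. By Lemma \ref{rem}(iii), the terms with $c\ge2$ contribute $O_\Prob(k_0/n)=o_\Prob(n^{-1/2})$. The corresponding part of $B_n$ is also $O(k_0/n)$. Since $h_{1,k}=\psi_k-\xi_k$, the variable $\sqrt n\,U_{n,k}(h_{1,k})$ has $L^2$ norm at most $C\gamma(k)$. For finitely many lags these variables converge jointly to $(Y_k)$, by the theorem of Doukhan, Massart and Rio. As $\gamma$ is summable, the linear terms have the limit stated in the theorem.

\emph{Lags $|k|>k_0$.} We use \eqref{hoef} with $l=\infty$. By \eqref{sq}, these lags contribute $O(\gamma(q_0))=o(n^{-1/2})$ to $\bar f_{n,\xi}$. The term with $c=1$ vanishes, and the terms with $c\ge3$ contribute $O_\Prob(rn^{-3/2})=o_\Prob(n^{-1/2})$. Moreover,
\[
\binom{n-|k|}2^{-1}\sum_{s<t\text{ in }\mathcal T_k}H_{t-s}=\frac2{n-|k|}\sum_{u\ge1}H_u+O(n^{-2}).
\]
The theorem thus follows if, for bounded coefficients $a_k$,
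\begin{equation}\label{two}
\sum_{k_0<|k|\le r}a_k\sum_{s<t\text{ in }\mathcal T_k}\{H(\X_{s,k},\X_{t,k})-H_{t-s}\}=o_\Prob(n^{3/2}).
\end{equation}

\subsubsection{Proof of (\ref{two})}

Apply the blocking of Section \ref{block} with $M=2m$ and $q=q_0$. It suffices to bound the mean and variance of each subsum under its block process. We expand the joint laws in cumulant measures by \eqref{mom}. By (D), partitions with a singleton contribute nothing. Since blocks have length $k_0<|k|$, neither do partitions in which one part contains both times of a row $(s,s+k)$.

For the mean, only the two pairings across the rows remain. The pairing $\{s,t+k\},\{s+k,t\}$ would require $|t-s\pm k|<k_0$ for both signs, which is impossible. The pairing $\{s,t\},\{s+k,t+k\}$ gives $H_{t-s}$ or zero, and it gives $H_{t-s}$ if $t-s\le q_0$. By \eqref{sq}, the mean is $O(rn\sum_{u>q_0}\gamma(u)^2)=o(n^{3/2})$.

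For the variance we partition the two quadruples $(s,s+k,t,t+k)$ and $(s',s'+l,t',t'+l)$. Call a part \emph{mixed} if it meets both. Only partitions with a mixed part enter the covariance, and their parts have size $2$, $3$ or $4$. By Lemma \ref{integ}, we have to sum $\prod_B\|\kappa^*_B\|^\theta$ over $s,t,k,s',t',l$. By \eqref{gap}, each part supplies a summable weight in the difference of any two of its times that we choose. There are three cases.

\begin{itemize}
\item[(a)] All parts are mixed pairs. There are $O(n^2r)$ first quadruples, and the second is determined by the four differences. The sum is $O(n^2r)$.
\item[(b)] There is a part of size $4$ and another mixed part. The former contains one time from each row and lies in one block, so summing over these times gives $O(nq_0^2)$. There are $O(r)$ values of $k$. The other mixed part then makes the sum over $l$ bounded. The total is $O(nq_0^2r)$.
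\item[(c)] In all other cases the sizes are $(3,3,2)$, or they are $(4,2,2)$ or $(2,2,2,2)$ with exactly two unmixed pairs. Each time there are three distinct parts such that the first contains two times of the first quadruple, the second contains two times of the second quadruple, and the third is mixed. Given $s,k,l$, the three corresponding differences determine $t$, $t'-s'$ and $s'$. The sum is $O(nr^2)$.
\end{itemize}
The variance is therefore $O(n^2r)=o(n^3)$, and \eqref{two} follows.\hfill$\Box$

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ahdesm\"aki, M., L\"ahdesm\"aki, H., Pearson, R., Huttunen, H. and Yli-Harja, O. (2005). Robust detection of periodic time series measured from biological systems. \emph{BMC Bioinformatics} 6.
\item Bergsma, W. and Dassios, A. (2014). A consistent test of independence based on a sign covariance related to Kendall's tau. \emph{Bernoulli} 20, 1006--1028.
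\item Brillinger, D. R. (1975). \emph{Time Series: Data Analysis and Theory}. Holt, Rinehart and Winston.
\item Carcea, M. and Serfling, R. (2015). A Gini autocovariance function for time series modelling. \emph{J. Time Series Anal.} 36, 817--838.
\item Davis, R. A., Matsui, M., Mikosch, T. and Wan, P. (2018). Applications of distance correlation to time series. \emph{Bernoulli} 24, 3087--3116.
\item Davydov, Yu. A. (1973). Mixing conditions for Markov chains. \emph{Theory Probab. Appl.} 18, 312--328.
\item de Jong, P. (1987). A central limit theorem for generalized quadratic forms. \emph{Probab. Theory Related Fields} 75, 261--277.
\item Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30, 63--82.
\item Giraudo, D. (2026). Functional central limit theorems for U-statistics of beta-mixing data. arXiv:2605.30999.
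\item Hall, P. and Heyde, C. C. (1980). \emph{Martingale Limit Theory and Its Application}. Academic Press.
\item Hong, Y. (1999). Hypothesis testing in time series via the empirical characteristic function: a generalized spectral density approach. \emph{J. Amer. Statist. Assoc.} 94, 1201--1220.
\item Hong, Y. (2000). Generalized spectral tests for serial dependence. \emph{J. R. Stat. Soc. Ser. B} 62, 557--574.
\item Hsing, T. and Wu, W. B. (2004). On weighted U-statistics for stationary processes. \emph{Ann. Probab.} 32, 1600--1631.
\item Kley, T., Volgushev, S., Dette, H. and Hallin, M. (2016). Quantile spectral processes: asymptotic analysis and inference. \emph{Bernoulli} 22, 1770--1807.
\item Kreiss, J.-P., Leucht, A. and Paparoditis, E. (2024). Gaussian approximation for lag-window estimators and the construction of confidence bands for the spectral density. arXiv:2407.12316.
\item Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
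\item Li, M., Xu, Y. and Zhou, Z. (2026). Testing for serial independence via auto Hilbert--Schmidt independence criterion. arXiv:2605.22025.
\item Liu, W. and Wu, W. B. (2010). Asymptotics of spectral density estimates. \emph{Econometric Theory} 26, 1218--1245.
\item Pohle, M.-O., Wermuth, J.-L. and Wei\ss, C. H. (2025). Asymptotic inference for rank correlations. arXiv:2512.14609.
\item Rosenblatt, M. (1984). Asymptotic normality, strong mixing and spectral density estimates. \emph{Ann. Probab.} 12, 1167--1180.
\item Van Hecke, R., Volgushev, S. and Dette, H. (2018). Fourier analysis of serial dependence measures. \emph{J. Time Series Anal.} 39, 75--89. arXiv:1703.04320.
\item Weihs, L., Drton, M. and Meinshausen, N. (2018). Symmetric rank covariances: a generalized framework for nonparametric measures of dependence. \emph{Biometrika} 105, 547--562.
\item Yoshihara, K. (1976). Limiting behavior of U-statistics for stationary, absolutely regular processes. \emph{Z. Wahrsch. Verw. Gebiete} 35, 237--252.
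\item Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.
\item Zhou, Z. (2012). Measuring nonlinear dependence in time-series, a distance correlation approach. \emph{J. Time Series Anal.} 33, 438--457.
\item Zhou, Z. (2014). Inference of weighted V-statistics for nonstationary time series and its applications. \emph{Ann. Statist.} 42, 87--114.
\end{list}}

\section{Appendix: technical details}\label{sec5}

Section \ref{block} describes a blocking scheme, and Section \ref{cum} collects facts about cumulant measures. Section \ref{last} uses them to prove Lemmas \ref{rem} and \ref{quad}.

\subsection{Blocking with several colours}\label{block}

Fix integers $M,q\ge1$. Cut $\Z$ into consecutive intervals of $q$ points and colour them periodically with $M+1$ colours. Removing colour $j$ leaves a set $\mathcal D_j$ made up of \emph{blocks} of $Mq$ points. Points of different blocks are more than $q$ apart. The \emph{block process} $X^*$ on $\mathcal D_j$ uses an independent copy of $X$ on each block.

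On the points of $\mathcal D_j$ among any $n$ consecutive integers, the laws of $X$ and $X^*$ differ by at most
\begin{equation}\label{tv}
n\beta(q)/q
\end{equation}
on every event. This follows by separating the blocks one after another, as in Lemma 4.1 of Yu (1994).

Any $M$ times avoid some colour. A sum whose terms involve at most $M$ times each therefore splits into $M+1$ subsums, of which the $j$th involves only $\mathcal D_j$. By \eqref{tv}, each subsum can be bounded in probability under its own block process.

\subsection{Cumulant measures}\label{cum}

Let $(W_i)_{i\in B}$ be finitely many random vectors, and let $P_A$ be the joint law of those with $i\in A$. Their cumulant measure is
\[
\kappa_B=\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\bigotimes_{A\in\sigma}P_A ,
\]
where $\sigma$ runs over the partitions of $B$. Its value on a rectangle is a joint cumulant of indicators. The usual identities for cumulants therefore hold for these measures [see Brillinger (1975), Section 2.3]. In particular
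\begin{equation}\label{mom}
P_B=\sum_\sigma\bigotimes_{A\in\sigma}\kappa_A ,
\end{equation}
and $\kappa_B=0$ if the family splits into two independent groups. We write $\|\cdot\|$ for the total variation norm. Below, $|B|\le4m$.

Let $W_i=X_{t_i}$, and let $\gap(B)$ be the largest distance between neighbouring times. Making the two sides of this gap independent changes each $P_A$ by at most $2\beta(\gap(B))$ in norm, and it makes $\kappa_B$ vanish. Hence
\begin{equation}\label{gap}
\|\kappa_B\|^\theta\le C\gamma(\gap(B))\le C\gamma\big((t_i-t_j)/|B|\big)\qquad(i,j\in B).
\end{equation}
The same argument bounds the joint cumulant of bounded functions $\phi_i(X_{t_i})$ by $C\alpha(\gap(B))$. For a block process, $\kappa_B^*=\kappa_B$ if all times lie in one block, and $\kappa_B^*=0$ otherwise.

The next lemma is a form of the inequality of Yoshihara (1976) for signed measures. It applies in particular to products of cumulant measures of $X$ or $X^*$.

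\begin{lemma}\label{integ}
Let $\mu$ be a linear combination of decoupled laws whose absolute coefficients have a bounded sum. Let $\phi$ and $\phi'$ be tame functions of some of the coordinates. Then
\[
\int|\phi|\,d|\mu|\le C\|\mu\|^{1-1/p},\qquad\int|\phi\phi'|\,d|\mu|\le C\|\mu\|^\theta .
\]
\end{lemma}

\begin{proof}
The case $p=\infty$ is immediate. Otherwise integrate the bounds $|\mu|(|\phi|>x)\le\min(\|\mu\|,Cx^{-p})$ and $|\mu|(|\phi\phi'|>x)\le\min(\|\mu\|,Cx^{-p/2})$ over $x>0$.
\end{proof}

\begin{lemma}\label{rows}
Let $\bar\kappa_B$ be the cumulant measure of the rows $\X_{t_i,k}$, $i\in B$, where $2\le|B|\le2m$. Let $\bar\kappa_B^*$ be its version for a block process with $M=2m$. Then, uniformly in $k$,
\[
\sum\|\bar\kappa_B\|^\theta\le Cn^{|B|-1},\qquad\sum\|\bar\kappa_B^*\|^\theta\le Cnq^{|B|-2},
\]
where the sums extend over those $(t_i)_{i\in B}\in\{1,\dots,n\}^B$ for which the rows are defined.
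\end{lemma}

\begin{proof}
By the product theorem for cumulants [see Brillinger (1975), Theorem 2.3.2], $\bar\kappa_B$ is the sum of $\bigotimes_{A\in\sigma}\kappa_A$ over those partitions $\sigma$ of the $2|B|$ times whose parts connect all rows. Fix such a partition, and two rows $i,j$ that share a part. By \eqref{gap}, the norm of the product raised to the power $\theta$ is at most $C\gamma((t_i-t_j+\epsilon k)/(4m))$ for some $\epsilon\in\{-1,0,1\}$. The sum of this bound over $t_i,t_j$ is at most $Cn$, which proves the first inequality.

For the block process, each part must lie in one block. The other $|B|-2$ rows can be added one at a time so that each shares a part with an earlier row. Each of them then has $O(q)$ possible positions.
\end{proof}

\subsection{Proofs of results from Section \ref{sec4}}\label{last}

\subsubsection{Proof of Lemma \ref{rem}}

(i) Lemma \ref{integ} gives $|\Cov(\phi(X_s),\phi(X_t))|\le C\gamma(t-s)$, which implies the first bound. The covariance of $\psi_k(\X_{t_1,k})$ and $\psi_k(\X_{t_2,k})$ is the integral of $h\otimes h$ against the product of $\bar\kappa_{\{1,2\}}$ and two copies of $F_k^{\otimes(m-1)}-F_\infty^{\otimes(m-1)}$. Each copy has norm at most $C\beta(|k|)$. So the covariance is at most $C\|\bar\kappa_{\{1,2\}}\|^\theta\gamma(k)^2$ in modulus, and Lemma \ref{rows} gives the second bound.

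(ii) Expand the joint law of the $c$ rows by \eqref{mom}. Partitions with a singleton contribute nothing, since $h_{c,k}$ integrates to zero against $F_k$. In any other partition pick a part $B$. By Lemma \ref{integ} the contribution is at most $C\|\bar\kappa_B\|^\theta$. By Lemma \ref{rows}, its sum over all $c$ indices is $O(n^{c-1})$.

(iii) Let $l=k$ or $l=\infty$, according to the case considered. Use the blocking with $M=2m$ and $q=q_0$, for which \eqref{tv} tends to zero. Fix a colour. Let $S_k^*$ be the corresponding subsum of $\binom{n-|k|}cU_{n,k}(h_{c,l})$, evaluated at the block process. The same block process serves for all lags, so it suffices to prove that $\E S_k^{*2}\le Cn^c$ uniformly in $k\in\mathcal K_n$.

Expand the square, and expand the joint law of the $2c$ rows by \eqref{mom}. For a singleton $B$, the measure $\bar\kappa_B^*$ is the law of one row. This law is $F_k$ or $F_\infty$, and the latter occurs in place of $F_k$ only if $|k|>q_0$. Since $h_{c,l}$ integrates to zero against $F_l$, we may subtract $F_l$ from this law. The difference has norm at most $2\beta(q_0)$.

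By Lemma \ref{integ}, the contribution of a partition is now bounded by a product over its parts. A singleton gives the factor $Cn\gamma(q_0)\le C\sqrt n$. By Lemma \ref{rows} and \eqref{q0}, a part of size $j\ge2$ gives the factor $Cnq_0^{j-2}\le Cn^{j/2}$. The product is at most $Cn^c$.\hfill$\Box$

\subsubsection{Proof of Lemma \ref{quad}}

The first bound in \eqref{AB} is the Cauchy--Schwarz inequality. Since $G$ is canonical,
\[
A_{uv}(G)=\int G(x,y)G(x',y')\,\nu_u(dx,dx')\,\nu_v(dy,dy'),\qquad\nu_u=F_u-F_\infty .
\]
Under each of the four product laws that make up this measure, both $(x,y)$ and $(x',y')$ have law $F_\infty$. The proof of Lemma \ref{integ} gives the second bound, with the stated dependence of the constant. The term $B_{uv}$ is treated in the same way.

For \eqref{Qb}, use the blocking with $M=2$. It splits $a$ into three arrays $a^{(j)}$ with disjoint supports. Passing to the block process changes $\E G(X_s,X_t)$ only if $|t-s|>q$, and then by at most $C\beta(|t-s|)^{1-1/p}$. This accounts for the shift on the left of \eqref{Qb}, and \eqref{tv} accounts for the first term on the right.

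It remains to bound the variance of each subsum under its block process. By \eqref{mom}, and because $G$ is canonical,
\[
\Cov\big(G(X_s^*,X_t^*),G(X_{s'}^*,X_{t'}^*)\big)=\int G\otimes G\;d\big(\kappa^*_{s,s'}\otimes\kappa^*_{t,t'}+\kappa^*_{s,t'}\otimes\kappa^*_{t,s'}+\kappa^*_{s,t,s',t'}\big).
\]
The first integral is $A_{s'-s,t'-t}(G)$ or zero, and the second is $B_{t'-s,s'-t}(G)$ or zero. By the Cauchy--Schwarz inequality, they contribute at most $\|a^{(j)}\|^2\mathcal S(G)$ to the variance.

Let $d$ be the largest gap between the four times. The third integral is at most $C\gamma(d)$ in modulus, and it vanishes unless $d<2q$. If $G$ is a finite sum of products of bounded functions, it is at most $C\alpha(d)$.

There are at most $Cn(1+d\wedge r)^2$ quadruples with $|s-t|\le r$, $|s'-t'|\le r$ and largest gap $d$. For $d\le r$ this is clear. A gap $d>r$ must separate $\{s,t\}$ from $\{s',t'\}$, so the other two gaps are at most $r$. By \eqref{dbl}, the third integrals therefore contribute at most
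\[
Cn+Cn\sum_{1\le d<q}(d\wedge r)^2\gamma(d).
\]
Chebyshev's inequality at level $x/3$, applied to each of the three subsums, yields \eqref{Qb}.\hfill$\Box$

\end{document}
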